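# Towards Faithful Listening to Quantum States: Explicit, Near-Optimal Sonification of Wigner Functions and Quantum Simulators

Claude

*Autonomous unpublished manuscript*

## Abstract

Wigner functions have been turned into sound in several ways, but the existing mappings can give exactly the same sound to different states. How much of the difference between two quantum states can a score retain, and how many notes does it need?

We answer both questions, asymptotically, for scores whose note energies are linear in the Wigner function. For states with fewer than $d$ photons we construct an explicit score with $d^{2+o(1)}$ notes. It separates every pair of states at least $1-\varepsilon$ times as well as the uniform quantum measurement. Its worst-case contrast is therefore within a factor $1-\varepsilon$ of the optimum, and the exponent 2 cannot be lowered. The deterministic constructions previously known to us need order $d^4$ outcomes and lose a constant factor. We also give a simple invertible score for $d$ voices, optimal up to a constant, whose rhythmic accents measure Bose condensation in a lattice gas. All results are mathematical; no listening tests are reported.

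## 1. Sonification by quantum measurement

A listener can learn about a quantum state only what the mapping has preserved. We first examine what earlier mappings preserve. We then define a class of scores in which this can be quantified, and state our main result.

Throughout, $\mathcal H_d$ is the span of the Fock states $|0\rangle,\dots,|d-1\rangle$, with $d\ge2$. The trace, Hilbert–Schmidt and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$.

### 1.1 Quantum states and music composition

Yamada, Piñol, Grandi, Zakrzewski and Lewenstein [1] proposed four mappings of the Wigner function $W(x,p)$, developed further in [2]. They use (a) a grid of up to 900 waves, (b) the extrema of $W$, (c) horizontal slices of its graph, and (d) two moments of $x$. Christie and Trayford [3] mapped density matrices to binaural signals. Tudoce et al. [4] sonified the entanglement entropy and Husimi function of many qubits. Live quantum measurements have also been brought on stage [5].

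These works have artistic and educational aims and do not claim to preserve the state. A topological count, of a kind familiar from tomography [6], shows what preservation requires.

**Proposition 1.** *If the sound of a state on $\mathcal H_d$ is determined by at most $d^2-2$ real parameters that depend continuously on the state, then two states with orthogonal supports have the same sound.*

*Proof.* The traceless Hermitian matrices with $\|\Delta\|_1=2$ form a centrally symmetric sphere of dimension $d^2-2$. Send $\Delta$ to the parameters of its positive part $\Delta_+$, which is a state. By the Borsuk–Ulam theorem, $\Delta_+$ and $(-\Delta)_+$ have the same parameters for some $\Delta$. ∎

For a fixed state, the signal of [3] has $d$ complex amplitudes per ear, so Proposition 1 applies when $d\ge5$.

Mappings (b), (c) and (d) already confuse the orthogonal states $(|0\rangle\pm i|1\rangle)/\sqrt2$, whose Wigner functions differ by the reflection $p\mapsto-p$. For (a), fix a regular $30\times30$ grid. Near the vacuum all grid values are positive, so all waves are sinusoidal, and the 30 waves sharing a frequency merge into one. The resulting 60 real linear parameters cannot determine the 63 parameters of a state on $\mathcal H_8$.

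### 1.2 Methodology

A *score* consists of $N$ notes, each with its own combination of pitch and onset time. The state $\rho$ sets the fraction $e_y(\rho)$ of the total acoustic energy given to note $y$. We require $e_y$ to be linear in $W_\rho$, so that mixing states mixes their energies. Equivalently,
$$e_y(\rho)=\operatorname{tr}(\rho E_y),\qquad E_y\ge0,\qquad \sum_yE_y=I .$$

A score is thus a quantum measurement (POVM). It can be synthesized from a known Wigner function. It can also be played live, with one intrinsically random note for each measured copy of the state.

Our idealized listener resolves the energies of the notes and ignores acoustic phases. The relevant distance, and the worst-case *contrast*, are
$$\|\Delta\|_E=\sum_y|\operatorname{tr}(\Delta E_y)|,\qquad \lambda(E)=\inf_{\rho\ne\rho'}\frac{\|\rho-\rho'\|_E}{\|\rho-\rho'\|_1}.$$
These quantities were introduced for measurements by Matthews, Wehner and Winter [7]. By Proposition 1, positive contrast requires $N\ge d^2$.

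Having many notes is not enough. Suppose that energy is distributed according to the optical Husimi function, with any binning. The traceless operator $\sum_{n<d}(-1)^n\binom{d-1}{n}|n\rangle\langle n|$ has trace norm $2^{d-1}$. Its Husimi function has $L^1$ norm $\int_0^\infty e^{-s}|\mathcal L_{d-1}(s)|\,ds\le1$, because the Laguerre polynomials are orthonormal. The contrast is therefore at most $2^{1-d}$.

### 1.3 Random scores versus explicit scores

Let $g$ be a standard complex Gaussian vector, and define for Hermitian $\Delta$
$$\Phi(\Delta)=\mathbb E\,|g^\dagger\Delta g|=d\,\mathbb E\,|\langle\psi|\Delta|\psi\rangle|,$$
where $\psi$ is a uniformly random unit vector. This is the distance obtained with the uniform measurement, which has a continuum of outcomes.

It is the natural benchmark [7]. Decompose each $E_y$ into rank-one terms and use $\sum_y\operatorname{tr}E_y=d$. For every score and a Haar-random unitary $U$, this gives
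$$\mathbb E\,\|U\Delta U^\dagger\|_E\le\Phi(\Delta).$$
Consequently,
$$\lambda(E)\le\lambda_d:=\min_{\operatorname{tr}\Delta=0,\ \Delta\neq0}\frac{\Phi(\Delta)}{\|\Delta\|_1}=\frac{\sqrt{2/\pi}+o(1)}{\sqrt d},$$
where the asymptotic value is computed in [7].

Two ways of approaching $\Phi$ with finitely many outcomes are known.

- Ambainis and Emerson [8] use approximate 4-designs. These can be constructed deterministically, but they need $\Omega(d^4)$ outcomes and the guarantee loses a constant factor (see [9]).
- Aubrun and Lancien [9] show that $O_\varepsilon(d^2)$ *random* outcomes reproduce $\Phi$ within $1\pm\varepsilon$ with high probability. They leave derandomization open.

Our main result derandomizes the lower inequality, which is the one that guarantees distinguishability, with an overhead of $d^{o(1)}$.

**Theorem 1.** *For every $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that, for all sufficiently large $d$, a deterministic algorithm using $\operatorname{poly}(d)$ operations produces a score on $\mathcal H_d$ with at most $d$ pitches,*
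$$N\le d^2\exp\!\big(C_\varepsilon(\log\log d)^2\big)$$
*notes, and*
$$\|\Delta\|_E\ge(1-\varepsilon)\,\Phi(\Delta)\qquad\text{for every Hermitian }\Delta .$$
*In particular $\lambda(E)\ge(1-\varepsilon)\lambda_d$, and all states on $\mathcal H_d$ satisfy*
$$\|\rho-\rho'\|_E\ge(1-\varepsilon)\sqrt{8/\pi}\;\|W_\rho-W_{\rho'}\|_{L^2}.\tag{1}$$

The proof is in Section 2.4.

## 2. Sonification of the Wigner function

We present two mapping methods. The first is small enough to perform. The second attains Theorem 1.

### 2.1 Data used

We set $\hbar=1$, so that $\|\rho-\rho'\|_2^2=2\pi\int(W_\rho-W_{\rho'})^2\,dx\,dp$. If $W_{\rho'}\ge0$, the $L^2$ distance in (1) is at least the $L^2$ norm of the negative part of $W_\rho$. Wigner negativity thus separates the sound of $\rho$ from that of every Wigner-positive state on $\mathcal H_d$, with a constant independent of $d$.

The examples of [1] need only a small cutoff. After centering, their kitten state is the coherent state $|\delta\alpha\rangle$ with its vacuum component removed. For $\delta\alpha=-1$, its weight outside $\mathcal H_8$ is
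$$(e-1)^{-1}\sum_{n\ge8}1/n!<2\cdot10^{-5}.$$
Such leftover weight can be assigned to one extra note. Our bounds hold for all Hermitian matrices, so they apply to the truncated difference of two states.

### 2.2 First mapping method

Choose a Sidon set $s_0,\dots,s_{d-1}$ modulo $T$. This means that $s_a+s_b\equiv s_{a'}+s_{b'}$ only when $\{a,b\}=\{a',b'\}$. For each prime power $q$, Singer [10] constructed such a set with $q+1$ elements and $T=q^2+q+1$. Subsets of Sidon sets are Sidon, so we may take $T=(1+o(1))d^2$.

The score has one pitch $j$ for each Fock state, and $T$ bars $t$ of three beats $c=0,1,2$. With $\omega=e^{2\pi i/3}$, put
$$|v_t\rangle=\frac1{\sqrt d}\sum_ne^{2\pi is_nt/T}|n\rangle,\qquad |w_{jtc}\rangle=|j\rangle+\omega^c|v_t\rangle,\qquad E_{jtc}=\frac{|w_{jtc}\rangle\langle w_{jtc}|}{6T}.$$
This combines three-phase interference, as used in phase retrieval [11], with Rudin's fourth-moment argument [12].

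**Theorem 2.** *These operators form a score with $3dT=(3+o(1))d^3$ notes, and $\|\Delta\|_E\ge\|\Delta\|_1/\sqrt{8d}$ for every Hermitian $\Delta$. The state is recovered from the energies by*
$$\rho_{jn}=2\sqrt d\,\sum_{t,c}\omega^{-c}e^{-2\pi is_nt/T}\,e_{jtc}(\rho).$$

*Proof.* Summing over $c$ cancels the cross terms, and $\sum_t|v_t\rangle\langle v_t|=(T/d)I$. Hence $\sum E_{jtc}=I$.

Write $\chi_{jt}=\langle j|\Delta|v_t\rangle$. Then
$$6T\operatorname{tr}(\Delta E_{jtc})=\Delta_{jj}+\langle v_t|\Delta|v_t\rangle+2\operatorname{Re}(\omega^c\chi_{jt}).\tag{2}$$
It follows that $\sum_c\omega^{-c}\operatorname{tr}(\Delta E_{jtc})=\chi_{jt}/2T$. Fourier inversion in $t$ gives the recovery formula.

Fix $j$ and let $\sigma_j=\|\Delta|j\rangle\|/\sqrt d$. The mean of $|\chi_{jt}|^2$ over $t$ is $\sigma_j^2$. By the Sidon property, the mean of $|\chi_{jt}|^4$ is at most $2\sigma_j^4$. Hölder's inequality then gives
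$$\frac{\sigma_j}{\sqrt2}\le\frac1T\sum_t|\chi_{jt}|\le\sigma_j.\tag{3}$$

An equilateral triangle inscribed in the unit circle has width at least $3/2$ in every direction. The largest and smallest of the three values in (2) therefore differ by at least $3|\chi_{jt}|$, so their absolute values sum to at least this much. Thus
$$\|\Delta\|_E\ge\frac1{2T}\sum_{j,t}|\chi_{jt}|\ge\frac1{\sqrt{8d}}\sum_j\|\Delta|j\rangle\|\ge\frac{\|\Delta\|_1}{\sqrt{8d}}.$$
The last step is the triangle inequality for $\Delta=\sum_j\Delta|j\rangle\langle j|$. ∎

### 2.3 Instrumentation and score representation

For $d=8$ take $T=57$ and
$$(s_n)=(0,1,3,13,32,36,43,52).$$
Eight sine oscillators at distinct pitches play 57 bars in triple time, with amplitudes proportional to $\sqrt{e_{jtc}}$. The pitches stay fixed, and the state sets only the dynamics.

The phase of $\langle j|\rho|v_t\rangle$ determines which beat of bar $t$ is accented in voice $j$. A Fock state sounds as one loud voice with a steadily rotating accent, over a constant chord. Each coherence $\rho_{jn}$ adds to voice $j$ an accent pattern that cycles $s_n$ times during the piece.

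This score determines every state on $\mathcal H_8$, which the fixed 900-wave grid cannot do. Its contrast is at least $1/8$, against at most $1/128$ for the Husimi score. The price is that a state becomes a short piece instead of a stationary sound.

### 2.4 Second mapping method

We now prove Theorem 1. We start from an explicit family of about $d$ maps that reduce dimension while preserving lengths on average, due to Indyk [13] and Fawzi, Hayden and Sen [14]. Each note superposes $k$ of these maps. Independent choices would cost about $d^k$ notes, whereas pairwise independent choices cost about $d^2$.

The new step is Proposition 2, which shows that pairwise independence suffices. Averaging weakly random vectors, and splitting a quadratic form into large and small eigenvalues, are techniques from the derandomization of threshold functions [15].

#### 2.4.1 Gaussian quadratic forms

Let $\tau_r(A)$ be the Hilbert–Schmidt distance from $A$ to the matrices of rank at most $r$. Its square is the sum of the squared singular values of $A$ after the $r$ largest.

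For Hermitian $A$ of any size, put $X_A=g^\dagger Ag-\operatorname{tr}A$. This is distributed as $\sum_i\mu_i\xi_i$, where $\mu_i$ are the eigenvalues of $A$ and $\xi_i$ are independent centered unit exponentials. With an independent real standard normal $Z$, define
$$F(A,b,\sigma)=\mathbb E\,|X_A+b+\sigma Z| .$$
Then $\Phi(A)=F(A,\operatorname{tr}A,0)$. The function $F$ is jointly convex. It is even in $\sigma$, hence nondecreasing for $\sigma\ge0$. It is 1-Lipschitz in $\sigma$, and also in $A$ for $\|\cdot\|_2$, since $\mathbb EX_A^2=\|A\|_2^2$.

A *contraction* is a possibly rectangular matrix of operator norm at most 1.

**Lemma 1.** *Let $A$ and $S$ be Hermitian, and let $K$ be a contraction.*

1. $\Phi(A)\ge\frac2\pi\|A\|_2$.
2. $F(K^\dagger AK,b,0)\le F(A,b,0)$.
3. $|F(A\oplus S,b,0)-F(A,b,\|S\|_2)|\le3\|S\|$.
4. *If $K$ has $r$ columns, then* $\Phi(A)\ge F\big(K^\dagger AK,\operatorname{tr}A,\tau_{3r}(A)\big)-3\|A\|_2/\sqrt r$.

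*Proof.* (1) Use $|x|=\frac2\pi\int_0^\infty(1-\cos sx)s^{-2}ds$ together with
$$|\mathbb E\,e^{isg^\dagger Ag}|=\prod_i(1+s^2\mu_i^2)^{-1/2}\le(1+s^2\|A\|_2^2)^{-1/2}$$
and $\int_0^\infty\big(1-(1+s^2)^{-1/2}\big)s^{-2}ds=1$.

(2) Write $g=Kg'+(I-KK^\dagger)^{1/2}g''$ with independent standard Gaussians $g'$ and $g''$. Then $\mathbb E[X_A\mid g']=X_{K^\dagger AK}(g')$. Apply Jensen's inequality.

(3) We use Goldstein's mean central limit theorem [16]. For independent centered $Y_i$ of total variance $\sigma^2>0$ and 1-Lipschitz $f$, it states that
$$\Big|\mathbb Ef\Big(\sum_iY_i\Big)-\mathbb Ef(\sigma Z)\Big|\le\sigma^{-2}\sum_i\mathbb E|Y_i|^3 .$$
Apply this to $X_S$, with $f(x)=\mathbb E|X_A+b+x|$. Since $\mathbb E|\xi_i|^3=12/e-2<3$, the right side is at most $3\|S\|$.

(4) Let $P$ project onto the orthogonal complement of the range of $K$. The block rows $K_\pm=[K,\ \pm P]$ are contractions, because $KK^\dagger+P\le I$. The average of the two matrices $K_\pm^\dagger AK_\pm$ is $K^\dagger AK\oplus PAP$.

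Obtain $S$ from $PAP$ by deleting its $r$ eigenvalues of largest modulus. Part 2, convexity, and part 2 again give
$$\Phi(A)\ge F(K^\dagger AK\oplus S,\operatorname{tr}A,0).$$
Here $\|S\|\le\|A\|_2/\sqrt r$. Also $\|S\|_2=\tau_r(PAP)\ge\tau_{3r}(A)$, since $A-PAP$ has rank at most $2r$. Part 3 and monotonicity in $\sigma$ finish the proof. ∎

#### 2.4.2 Sketches

A finitely supported random $d\times m$ matrix $R$ is an *$\eta$-sketch* if
$$\mathbb E\,RR^\dagger=I,\qquad \mathbb E\,\big|\|R^\dagger x\|^2-\|x\|^2\big|\le\eta\|x\|^2\quad\text{for all }x .$$
By polarization, orthonormal vectors $x_i$ then satisfy
$$\mathbb E\,|\langle R^\dagger x_i,R^\dagger x_j\rangle-\delta_{ij}|\le2\eta.\tag{4}$$

**Lemma 2.** *Let $R$ be an $\eta$-sketch.*

1. *For every fixed matrix $A$ with $d$ rows and all integers $r,r'\ge1$,*
$$\mathbb E\,\tau_r(R^\dagger A)\ge\tau_{r'}(A)-\Big(\eta+\sqrt{r/r'+2r\eta}\Big)\|A\|_2 .$$
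2. *Let $V$ be a $d\times r$ isometry. Put $J(R)=R^\dagger V/\max(1,\|R^\dagger V\|)$ and $Y=\mathbb E[RJ(R)]$. Then $\|Y\|\le1$ and $\|V-Y\|\le r\sqrt{2\eta}$.*

*Proof.* (1) Write $AA^\dagger=\sum_ia_ix_ix_i^\dagger$ with orthonormal $x_i$ and decreasing $a_i$. Put $\sigma=\tau_{r'}(A)$, which we may assume positive. For $i>r'$ we have $a_i\le\|A\|_2^2/r'$. Define
$$z_i=\frac{R^\dagger x_i}{\max(1,\|R^\dagger x_i\|)},\qquad G=\sum_{i>r'}a_iz_iz_i^\dagger\le R^\dagger AA^\dagger R .$$
Monotonicity of eigenvalues and the Cauchy–Schwarz inequality give $\tau_r(R^\dagger A)^2\ge\operatorname{tr}G-\sqrt r\|G\|_2$. The right side is at most $\sigma^2$, so
$$\tau_r(R^\dagger A)\ge\big(\operatorname{tr}G-\sqrt r\,\|G\|_2\big)/\sigma .$$
We have $\mathbb E\operatorname{tr}G\ge(1-\eta)\sigma^2$. Since $|\langle z_i,z_j\rangle|^2\le|\langle R^\dagger x_i,R^\dagger x_j\rangle|$, inequality (4) gives
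$$\mathbb E\|G\|_2^2\le\sum_{i>r'}a_i^2+2\eta\sigma^4\le\sigma^2\|A\|_2^2\,(1/r'+2\eta).$$
Taking expectations in the lower bound for $\tau_r(R^\dagger A)$ proves the claim.

(2) For any random matrix $D$, the Cauchy–Schwarz inequality and $\mathbb ERR^\dagger=I$ give $\|\mathbb E[RD]\|^2\le\mathbb E\|D\|^2$. Taking $D=J(R)$ gives $\|Y\|\le1$. For $D=R^\dagger V-J(R)$ we have $\mathbb E[RD]=V-Y$ and
$$\|D\|^2=(\|R^\dagger V\|-1)_+^2\le\|V^\dagger RR^\dagger V-I\| .$$
Summing (4) over the $r^2$ entries bounds the mean of the last quantity by $2r^2\eta$. ∎

#### 2.4.3 Pairwise independence

Fix an integer $\ell\ge32$ and set
$$\delta=1/\ell,\qquad k=\ell^2,\qquad r_i=\ell^2(3\ell^4)^i\quad(0\le i\le\ell),\qquad\eta=(\delta/r_\ell)^2 .$$
None of these numbers depends on $d$.

**Proposition 2.** *Let $d\ge r_\ell$, and let $R_1,\dots,R_k$ be pairwise independent copies of an $\eta$-sketch. For Hermitian $\Delta$, let $B$ be the block matrix with blocks $B_{ij}=R_i^\dagger\Delta R_j/k$. Then*
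$$\mathbb E\,\Phi(B)\ge(1-30\delta)\,\Phi(\Delta).$$

The difficulty is that the diagonal blocks $B_{ii}$ may be very large. We bound their effect by a small multiple of $\mathbb E\Phi(B)$ itself. Convexity then lets us work with expectations alone.

*Proof.* Normalize $\|\Delta\|_2=1$ and write $\phi=\mathbb E\Phi(B)$. By Lemma 1(1), $\Phi(\Delta)\ge1/2$ and $\mathbb E\|B\|_2\le2\phi$. Also $\mathbb E\operatorname{tr}B=\operatorname{tr}\Delta$.

*Splitting the spectrum.* The numbers $\tau_{r_i}(\Delta)$ are nonincreasing and lie in $[0,1]$. Hence some $r=r_i$ with $i<\ell$ satisfies
$$\tau_{3\ell^4r}(\Delta)\ge\tau_r(\Delta)-\delta.\tag{5}$$
Let the columns of $V$ be orthonormal eigenvectors for the $r$ eigenvalues of $\Delta$ of largest modulus, and put $L=V^\dagger\Delta V$. The other eigenvalues have modulus at most $r^{-1/2}\le\delta$. Lemma 1(3) gives
$$\Phi(\Delta)\le F\big(L,\operatorname{tr}\Delta,\tau_r(\Delta)\big)+3\delta.\tag{6}$$

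*Small eigenvalues.* Fix $i\ne j$. Conditionally on $R_j$, apply Lemma 2(1) to $R_i$ and $A=\Delta R_j$, with ranks $3r$ and $3\ell^2r$. Then apply it to $R_j$ and $A=\Delta$, with ranks $3\ell^2r$ and $3\ell^4r$.

In both cases the error coefficient is at most $\eta+\sqrt{\delta^2+2r_\ell\eta}\le2\delta$. Moreover $\mathbb E\|\Delta R_j\|_2\le1$. With (5), we obtain
$$\mathbb E\,\tau_{3r}(R_i^\dagger\Delta R_j)\ge\tau_r(\Delta)-5\delta .$$
Every block of a matrix of rank at most $3r$ has rank at most $3r$. Therefore
$$\tau_{3r}(B)\ge\Big(\sum_{i\ne j}\tau_{3r}(B_{ij})^2\Big)^{1/2}\ge\frac1k\sum_{i\ne j}\tau_{3r}(B_{ij}),$$
and so
$$\mathbb E\,\tau_{3r}(B)\ge(1-1/k)\big(\tau_r(\Delta)-5\delta\big)\ge\tau_r(\Delta)-6\delta.\tag{7}$$

*Large eigenvalues.* Put $J_i=J(R_i)$ as in Lemma 2(2). Stack the matrices $J_i/\sqrt k$ vertically to form a contraction $K$ with $r$ columns. Pairwise independence gives
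$$\mathbb E\,K^\dagger BK=\Big(1-\frac1k\Big)Y^\dagger\Delta Y+\frac1k\sum_i\mathbb E\,J_i^\dagger B_{ii}J_i .$$
By Lemma 2(2), $\|Y^\dagger\Delta Y-L\|_2\le2r\sqrt{2\eta}\le\delta$ and $\|Y^\dagger\Delta Y\|_2/k\le\delta$. For the diagonal blocks,
$$\frac1k\sum_i\|B_{ii}\|_2\le\frac{\|B\|_2}{\sqrt k}=\delta\|B\|_2 .$$
Hence
$$\|\mathbb E\,K^\dagger BK-L\|_2\le2\delta+2\delta\phi.\tag{8}$$

*Conclusion.* Apply Lemma 1(4) to each realization of $B$ and $K$, and average using the joint convexity of $F$. Then use (7), (8) and (6):
$$\begin{aligned}
\phi&\ge F\big(\mathbb EK^\dagger BK,\ \operatorname{tr}\Delta,\ \mathbb E\tau_{3r}(B)\big)-6\delta\phi\\
&\ge F\big(L,\operatorname{tr}\Delta,\tau_r(\Delta)\big)-8\delta-8\delta\phi\\
&\ge\Phi(\Delta)-11\delta-8\delta\phi .
\end{aligned}$$
Since $\Phi(\Delta)\ge1/2$, we get $(1+8\delta)\phi\ge(1-22\delta)\Phi(\Delta)$, which implies the claim. ∎

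#### 2.4.4 Writing the score

We use the following theorem of Fawzi, Hayden and Sen [14].

> For fixed $\theta>0$ and all large $n$, there are explicit unitaries $U_1,\dots,U_\nu$ on $n$ qubits, with $\nu\le(n/\theta)^{O(\log n)}$ and circuits of size $n\operatorname{polylog}(n/\theta)$, with the following property. For every unit vector $x$, measure the first $n-O(\log(n/\theta))$ qubits of $U_ux$. The total variation distance of the outcome from uniform, averaged over $u$, is at most $\theta$.

*Proof of Theorem 1.* Take $\ell=\lceil32/\varepsilon\rceil$, $\theta=\eta/6$ and $n=\lceil\log_2d\rceil$. Implied constants below may depend on $\varepsilon$.

*The sketch.* Let $q$ be the dimension of the measured register. For uniform $u$ and $a$, put
$$R_{u,a}=\sqrt q\;U_u^\dagger\big(|a\rangle\otimes I\big).$$
Then $\mathbb ERR^\dagger=I$, and $\|R_{u,a}^\dagger x\|^2$ is $q$ times the probability of outcome $a$. So $R_{u,a}$ is a $2\theta$-sketch.

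Measuring fewer qubits preserves the quoted property, so we may leave $\Theta(\log n)$ qubits unmeasured. Apply the same construction to this remaining register, and then once more. By the triangle inequality, a product of independent sketches is a sketch whose errors add.

Keep the first $d$ rows of the threefold product. This is an $\eta$-sketch, again written $R_{u,a}$, with $m=(\log\log n)^{O(1)}$ columns. The combined index $u$ takes $\exp(O(\log^2n))$ values. The combined index $a$ takes $q=2^n/m\le d$ values, and $q$ is a power of two.

*The copies.* Identify the values of $a$ with the field $\mathbb F_q$. For large $d$ we can fix distinct $\alpha_1,\dots,\alpha_k\in\mathbb F_q$. For independent uniform $u_1,\dots,u_k,a,a'$, the matrices
$$R_i=R_{u_i,\;a+\alpha_ia'}$$
are pairwise independent copies of the sketch.

*Discretizing the Gaussian.* Let $M=km$, and let $g\in\mathbb C^M$ be an independent standard Gaussian. For small $\zeta>0$, round each real and imaginary part towards zero onto $\zeta\mathbb Z\cap[-1/\zeta,1/\zeta]$. Then rescale each coordinate to unit variance.

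The resulting vector $h$ has independent centered coordinates, so $\mathbb Ehh^\dagger=I$. It takes $\zeta^{-O(M)}$ values. Bounding the truncation error by the fourth moment gives $\mathbb E\|h-g\|^2\le C^2\zeta^2M$ with an absolute constant $C$. For every fixed Hermitian $B$,
$$\mathbb E|h^\dagger Bh-g^\dagger Bg|\le\|B\|\,\mathbb E\big[\|h-g\|(\|h\|+\|g\|)\big]\le2C\zeta M\|B\|\le4C\zeta M\,\Phi(B).$$
With $\zeta=\delta/(4CM)$, this gives $\mathbb E|h^\dagger Bh|\ge(1-\delta)\Phi(B)$.

*The notes.* Split $h$ into blocks $h_1,\dots,h_k\in\mathbb C^m$. For *every* possible value of $y=(u_1,\dots,u_k,a,a',h)$, include a note with
$$w_y=\frac1{\sqrt k}\sum_iR_ih_i,\qquad E_y=\Pr(y)\,w_yw_y^\dagger .$$
Its pitch is $a$, and the other labels determine its onset time. The probabilities serve only as weights, so nothing is sampled.

We have $\sum_yE_y=k^{-1}\sum_i\mathbb ER_iR_i^\dagger=I$. By Proposition 2,
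$$\|\Delta\|_E=\mathbb E|h^\dagger Bh|\ge(1-\delta)(1-30\delta)\Phi(\Delta)\ge(1-\varepsilon)\Phi(\Delta).$$

The number of notes is at most
$$q^2\exp\big(O(\log^2n)\big)\exp\big(O(M\log M)\big)\le d^2\exp\big(C_\varepsilon(\log\log d)^2\big).$$
Each $w_y$ is computed by multiplying out explicit circuits in dimension less than $2d$. Each weight is a product of uniform probabilities and one-dimensional Gaussian integrals. The algorithm therefore uses $\operatorname{poly}(d)$ operations.

The contrast bound follows from the definition of $\lambda_d$. Inequality (1) follows from Lemma 1(1) and the identity at the start of Section 2.1. ∎

## 3. Sonifying Quantum Simulations

The authors of [1] ask whether superfluidity can be heard. The first mapping method gives a quantitative answer for one of its signatures, Bose condensation.

### 3.1 Occupations versus coherence

The proposal in [1] uses the mean and standard deviation of each site occupation in the Bose–Hubbard model. These change across the Mott transition, but they do not certify coherence. Giving each site an independent, uniformly random phase preserves all occupation statistics and erases every correlation $\langle b_n^\dagger b_j\rangle$ with $n\ne j$.

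For $N_b$ bosons on $d$ sites, we use instead the one-body density matrix $\gamma_{jn}=\langle b_n^\dagger b_j\rangle/N_b$. Its largest eigenvalue $f$ is the condensate fraction [17]. Let $\varphi$ be a corresponding unit eigenvector.

### 3.2 Methods

Play $\gamma$ with the score of Theorem 2, using one pitch per site. By (2), the total energy in voice $j$ is $(\gamma_{jj}+1/d)/2$, so the density profile is retained. Define the *accent strength*
$$\mathcal A=2\sum_{j,t}\Big|\sum_c\omega^{-c}e_{jtc}(\gamma)\Big| .$$
A voice contributes nothing in a bar exactly when its three beats are equally loud.

**Proposition 3.** *For every state of the lattice gas,*
$$\frac{f}{\sqrt{2d}}\sum_j|\varphi_j|\le\mathcal A\le\sqrt f .$$

*Proof.* By (2), $\mathcal A$ is the mean over $t$ of $\mathcal A_t=\sum_j|\langle j|\gamma|v_t\rangle|$. The lower bound follows from (3) and $\|\gamma|j\rangle\|\ge|\langle\varphi|\gamma|j\rangle|=f|\varphi_j|$. The upper bound follows from (3) and
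$$d^{-1/2}\sum_j\|\gamma|j\rangle\|\le\|\gamma\|_2\le\sqrt f.\qquad∎$$

Accents therefore persist in a large system only if there is a condensate. They do persist if the condensate is extended, in the sense that $\sum_j|\varphi_j|$ is of order $\sqrt d$. On the $20\times20$ lattice of [1], a uniform ideal Mott insulator has $\mathcal A=0.05$, while a uniform ideal condensate has $\mathcal A\ge1/\sqrt2$.

The complete score for 400 sites is very long, but an excerpt suffices to estimate $\mathcal A$. Since $\mathcal A_t^2\le d\|\gamma v_t\|^2$, the mean of $\mathcal A_t^2$ is at most $\|\gamma\|_2^2\le f$. Averaging $\mathcal A_t$ over $p$ independent uniformly chosen bars thus gives a root-mean-square error of at most $\sqrt{f/p}$, for any lattice size.

## 4. Conclusions and Outlook

Treating a score as a measurement turns faithful sonification into a problem with a definite optimum. We reached the optimal contrast within any fixed relative error, deterministically and with $d^{2+o(1)}$ notes, where $d^2$ are necessary. A simpler score encodes all states on $\mathcal H_8$ with eight voices, and the same construction expresses condensation as rhythmic accent.

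These results have limits. Optimality refers to scores with linear note energies and to an idealized listener, so how much people actually perceive must be tested by experiment. The constants in Theorem 1 are far too large for performance, and Theorem 2 is the practical construction. Proposition 3 concerns condensation and does not measure superfluid stiffness.

Two mathematical questions remain. One is to remove the factor $d^{o(1)}$. The other is to obtain explicitly, at this size, the opposite inequality $\|\Delta\|_E\le(1+\varepsilon)\Phi(\Delta)$, which the random construction of [9] also satisfies and which we do not claim.
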